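\documentclass[12pt, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Vt}{V_{\rm tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Scattering for NLS with inhomogeneous nonlinear damping]{A Short Proof of Scattering for Defocusing NLS with Inhomogeneous Nonlinear Damping and Nonlinear Trapping Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
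Lafontaine and Shakarov showed that the $H^1(\R^3)$ solutions of
$$
i\partial_t u+\Delta u+ia(x)|u|^{2\sigma_2}u=|u|^{2\sigma_1}u+V(x)|u|^{2\sigma_3}u
$$
remain bounded, and scatter for intercritical nonlinearities, when the damping $a$ dominates the trapping part of $V$. We give a short proof of both results which needs no modified energy and no interaction Morawetz estimate. A single Morawetz inequality, centered at the origin, bounds the energy and shows that the solution decays on average in time. A scalar convolution inequality removes the average, and scattering then follows from one application of the endpoint Strichartz estimate. Two of the original decay hypotheses on $V$ are no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the large-time behavior of the damped nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_t u+\Delta u+ia(x)|u|^{2\sigma_2}u=|u|^{2\sigma_1}u+V(x)|u|^{2\sigma_3}u,\\
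u(0)=u_0\in H^1(\R^3).
\end{cases}
\end{equation}
Throughout, the exponents and the real-valued coefficients satisfy
\begin{equation}\label{eq:standing}
\begin{gathered}
0<\sigma_1<2,\qquad 0<\sigma_2\le\sigma_1,\qquad 0<\sigma_3<\sigma_1,\\
0\le a\in C^2(\R^3)\cap L^\infty(\R^3),\qquad V\in W^{1,\infty}(\R^3).
\end{gathered}
\end{equation}
The leading nonlinearity is defocusing, but the potential may concentrate the solution wherever its \emph{trapping part}
$$
\Vt:=V_-+(x\cdot\nabla V)_+
$$
does not vanish. The mass and the energy of a solution are
$$
M[u]:=\int|u|^2\,dx,\qquad
E[u]:=\int\frac{|\nabla u|^2}{2}+\frac{|u|^{2\sigma_1+2}}{2\sigma_1+2}+\frac{V|u|^{2\sigma_3+2}}{2\sigma_3+2}\,dx.
$$
The damping makes the mass decrease. The energy, however, may grow when $a$ is not constant.

For $a=V=0$ and $\frac23<\sigma_1<2$, scattering in $H^1$ was proved by Ginibre and Velo \cite{GV85}, building on Lin and Strauss \cite{LinS}. Most later proofs rest on the interaction Morawetz estimate of \cite{CKSTT}; see for instance \cite{Vi09}. Constant nonlinear damping is studied in \cite{AS10,ACS15}. Lafontaine and Shakarov showed in \cite{LS25} that a localized linear damping can compensate for a trapping metric, and a magnetic version is given in \cite{FMSWZ}. They then treated \eqref{eq:NLS} in \cite{LS26}. Their proof bounds the $H^1$ norm through an energy modified by a virial term, derives an $L^4_{t,x}$ bound from an interaction Morawetz identity, and concludes by a Strichartz bootstrap with several families of exponents.

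Our purpose is to prove the two main theorems of \cite{LS26} more directly. We keep the following hypotheses from that paper.

\begin{assum}\label{as:control}(Control of the trapping).
We have $\Vt\lesssim a^{\frac{\sigma_3+1}{\sigma_2+1}}$.
\end{assum}

\begin{assum}\label{as:a}(Decay of $\Delta a$).
We have $|\Delta a|\lesssim\jx^{-7(\sigma_2+1)}$ if $\sigma_2<\sigma_1$, and $|\Delta a|\lesssim\jx^{-1}$ if $\sigma_2=\sigma_1$.
\end{assum}

\begin{assum}\label{as:V}(Decay of the trapping part).
If $\sigma_3<\sigma_2$, then $\Vt\lesssim\jx^{-7(\sigma_3+1)}$.
\end{assum}

The first theorem is the uniform bound.

\begin{thm}\label{th:bound}
Let \eqref{eq:standing} and Assumptions \ref{as:control}, \ref{as:a} and \ref{as:V} hold. For every $u_0\in H^1(\R^3)$, equation \eqref{eq:NLS} has a unique solution $u\in C([0,\infty),H^1(\R^3))$, and
$$
\sup_{t\ge0}\|u(t)\|_{H^1}\le C(\|u_0\|_{H^1}).
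$$
\end{thm}

For scattering, each term of the nonlinearity must have a large enough power or a localized coefficient. We use the terminology of \cite{LS26}.

\begin{defn}\label{def:inter}(Intercritical nonlinearities).
Let $\psi\in W^{1,\infty}(\R^3)$ and $0<\sigma<2$. The pair $(\psi,\sigma)$ is \emph{intercritical} if $\sigma>\frac23$, or if $\sigma\le\frac23$ and $\psi,\nabla\psi\in L^{\frac6{4-5\sigma}}(\R^3)$.
\end{defn}

\begin{thm}\label{th:scat}
In the setting of Theorem \ref{th:bound}, suppose that $(V,\sigma_3)$ is intercritical and that either
\begin{enumerate}
\item $\sigma_1>\frac23$ and $(a,\sigma_2)$ is intercritical, or
\item $1-a\in C_c(\R^3)$ and $\sigma_1,\sigma_2\ge\frac23$.
\end{enumerate}
Then every solution scatters: for some $u_+\in H^1(\R^3)$,
$$
\lim_{t\to+\infty}\|u(t)-e^{it\Delta}u_+\|_{H^1}=0.
$$
\end{thm}

These are Theorems 1.5 and 1.7 of \cite{LS26} with two hypotheses removed. That paper also requires $\Vt\lesssim\jx^{-\frac{\sigma_3+1}{\sigma_1+1}}$ when $\sigma_3>\sigma_2$ and, for scattering, $|\nabla V|\lesssim\jx^{-7(\sigma_3+1)}$. The second condition comes from the interaction Morawetz identity, whose weight is centered at every point of space. It excludes even the repulsive potential $V=\jx^{-1}$, which Theorem \ref{th:scat} allows when $\sigma_3>\frac23$.

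Let us outline the argument. Denote by $\mathcal H$ the quantity controlled by the energy law, and by $\mathcal L$ the local energy controlled by the Morawetz inequality. Taken separately, the two laws give
$$
\mathcal H\lesssim1+\mathcal L,\qquad \mathcal L\lesssim1+\mathcal H^{1/2},
$$
and Theorem \ref{th:bound} follows. Since mass travels at bounded speed, the bound on $\mathcal L$ already implies that the Lebesgue norms of $u$ tend to zero on average in time. We then measure $u$ in $L^p+L^q$, with $p<6<q$ close to $6$. In this space the dispersive estimate has a decreasing \emph{integrable} kernel $k$, and Duhamel's formula gives, for $m(t)=\|u(t)\|_{L^p+L^q}$ and some $\beta>0$,
$$
m(t)\le o(1)+C\int_0^tk(t-\tau)\,m(\tau)^{1+\beta}\,d\tau.
$$
A bounded continuous solution of this inequality that tends to zero on average must tend to zero. For large times the intercritical terms thus act as a potential which is small in $L^{3/2}$, and the endpoint Strichartz estimate absorbs them. The mass-critical terms allowed in case (2) are handled by the dissipation, which puts them directly in the dual Strichartz space.

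We end with some comments on the origin of these ideas. The weight $\jx$ and the use of Young's inequality and of the dissipation in Section \ref{s:bound} come from \cite{LS26}. We only combine them differently, in a way close to the convexity argument used for linear damping in \cite{LS25}. Deducing decay from a Morawetz estimate, propagation of mass and Duhamel's formula is the classical strategy of \cite{MS72,LinS,GV85}, presented in \cite[Chapter 7]{Ca03}. The choice of a good starting time also appears in the scattering criterion of \cite{Tao04,DM17}. Sums of Lebesgue spaces are a familiar way of making a dispersive kernel integrable, see e.g.\ \cite{RSS05}, and it is well known that decay implies scattering, see \cite{Ca03,Vi09}. What we add is the reduction of the decay step for \eqref{eq:NLS} to the scalar inequality above, for all the powers at once. This reduction is qualitative, and gives no explicit bound on the global space-time norms of $u$. We use no result of \cite{LS26}: the only outside inputs are the standard facts recalled in Section \ref{s:linear}.

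\subsection*{Notations}
We write $\jx=(1+|x|^2)^{1/2}$, $y_\pm=\max(\pm y,0)$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\R^3)}$. Constants, including those implicit in $\lesssim$, may depend on $a$, $V$, the exponents and $\|u_0\|_{H^1}$, but never on time. For a solution $u$ we set
$$
\rho=|u|^2,\qquad J=\Im(\bar u\nabla u),\qquad N=\rho^{\sigma_1}+V\rho^{\sigma_3},\qquad D=a\rho^{\sigma_2},
$$
so that \eqref{eq:NLS} reads
$$
i\partial_tu+\Delta u=F,\qquad F:=(N-iD)u.
$$

\section{Preliminaries}

\subsection{Linear estimates and local well-posedness}\label{s:linear}
We use the dispersive estimate
\begin{equation}\label{eq:disp}
\|e^{it\Delta}f\|_r\le|t|^{-3(\frac12-\frac1r)}\|f\|_{r'},\qquad 2\le r\le\infty,
\end{equation}
and the endpoint Strichartz estimates of Keel and Tao \cite{KT}.

\begin{prop}\label{pr:str}
If $i\partial_tv+\Delta v=f$ on $[t_0,T)$, with $T\le\infty$, then
\begin{align}
\|v\|_{L^2((t_0,T),W^{1,6})}&\lesssim\|v(t_0)\|_{H^1}+\|f\|_{L^2((t_0,T),W^{1,6/5})},\label{eq:str}\\
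\Big\|\int_{t_0}^Te^{-i\tau\Delta}f(\tau)\,d\tau\Big\|_{H^1}&\lesssim\|f\|_{L^2((t_0,T),W^{1,6/5})}.\label{eq:dual}
\end{align}
\end{prop}

In particular, if $v(t_0)\in H^1$ and $f\in L^2((t_0,\infty),W^{1,6/5})$, then $e^{-it\Delta}v(t)$ is Cauchy in $H^1$ by \eqref{eq:dual}, that is, $v$ scatters. In that case $\|v(t)\|_r\to0$ for $2<r\le6$, by \eqref{eq:disp}, the Sobolev embedding and the density of Schwartz functions in $H^1$.

Since $a$ and $\Delta a$ are bounded, so is $\nabla a$, by the interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT}. The standard local theory therefore applies; see \cite{Ka87}, \cite[Section 4.4]{Ca03}, and \cite{KT} for the endpoint.

\begin{prop}\label{pr:lwp}
Let $a,V\in W^{1,\infty}$ and $0<\sigma_1,\sigma_2,\sigma_3<2$. For $u_0\in H^1$, \eqref{eq:NLS} has a unique maximal solution $u\in C([0,T_{\max}),H^1)$, and $\|u(t)\|_{H^1}\to\infty$ as $t\to T_{\max}$ if $T_{\max}<\infty$. For every $T<T_{\max}$, $u$ belongs to $L^2((0,T),W^{1,6})$ and to $L^{10}((0,T)\times\R^3)$.
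\end{prop}

\subsection{Variation of the mass, the energy, and the Morawetz functional}
Define the Morawetz functional and the local energy density by
$$
I[u]:=\int\frac{x}{\jx}\cdot J\,dx,\qquad \ell:=\frac{\rho}{\jx^7}+\frac{\rho^{\sigma_1+1}}{\jx}.
$$

\begin{prop}\label{pr:laws}
Let $\phi\in W^{1,\infty}(\R^3)$. The following hold on $[0,T_{\max})$, in time-integrated form:
\begin{align}
\frac d{dt}\int\phi\rho\,dx&=2\int\nabla\phi\cdot J-\phi D\rho\,dx,\label{eq:mass}\\
\frac d{dt}E[u]&\le\int-D|\nabla u|^2-DN\rho+\frac{\Delta a}{2\sigma_2+2}\,\rho^{\sigma_2+1}\,dx,\label{eq:energy}\\
\frac d{dt}I[u]&\ge\int\frac{\sigma_1}{\sigma_1+1}\,\ell-\frac{3\Vt}{\jx}\,\rho^{\sigma_3+1}-2D|u||\nabla u|\,dx.\label{eq:mor}
\end{align}
\end{prop}

\begin{proof}
The equation $\partial_tu=-i(-\Delta u+Nu)-Du$ gives
\begin{align*}
\partial_t\rho&=-2\operatorname{div}J-2D\rho,\\
\partial_tJ&=-2\operatorname{div}\Re(\nabla u\otimes\nabla\bar u)+\tfrac12\nabla\Delta\rho-\rho\nabla N-2DJ,\\
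\frac d{dt}E[u]&=-\Re\int(-\Delta\bar u+N\bar u)Du\,dx=-\int\Re\big(\nabla\bar u\cdot\nabla(Du)\big)+DN\rho\,dx.
\end{align*}
The first line is \eqref{eq:mass}. The third gives \eqref{eq:energy} after an integration by parts, because
$$
\Re\big(\nabla\bar u\cdot\nabla(Du)\big)=D\big(|\nabla u|^2+2\sigma_2|\nabla|u||^2\big)+\frac{\nabla a\cdot\nabla\rho^{\sigma_2+1}}{2\sigma_2+2}.
$$
Multiplying the second line by $\nabla\chi$, with $\chi=\jx$, we find
\begin{align*}
\frac d{dt}I[u]=\int&\;2\nabla^2\chi\,\nabla u\cdot\nabla\bar u-\frac12\rho\,\Delta^2\chi+\frac{\sigma_1}{\sigma_1+1}\rho^{\sigma_1+1}\Delta\chi\\
&+\frac{\sigma_3V\Delta\chi-\nabla\chi\cdot\nabla V}{\sigma_3+1}\,\rho^{\sigma_3+1}-2D\,\nabla\chi\cdot J\,dx.
\end{align*}
Now \eqref{eq:mor} follows from $|\nabla\chi|\le1$, $\nabla^2\chi\ge0$, $\Delta\chi=2\jx^{-1}+\jx^{-3}$ and $\Delta^2\chi=-15\jx^{-7}$.

To justify these computations in $H^1$ (compare \cite{Oz06}), carry them out on spatial mollifications $u_n$ of $u$, which solve $i\partial_tu_n+\Delta u_n=F_n$ with $F_n$ the mollification of $F$. Put $g_n=N(u_n)u_n$. After integrating by parts, the nonlinear terms involve only the products of $F_n$ or $\nabla F_n$ with $\bar u_n$ or $\nabla\bar u_n$, together with $\nabla g_n\cdot\nabla\bar u_n$ and $F_n\bar g_n$. We have
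$$
|F|\lesssim|u|+|u|^5,\qquad|\nabla F|\lesssim(1+|u|^4)(|u|+|\nabla u|).
$$
On compact time intervals, Proposition \ref{pr:lwp} gives $u,\nabla u\in L^2_t(L^2\cap L^6)$ and $|u|^4\in L^\infty_tL^{3/2}$, as well as $F\in L^2_{t,x}$. Hence $\nabla F\in L^2_t(L^2+L^{6/5})$, and all the products converge in $L^1_{t,x}$. For those containing $g_n$, use dominated convergence, bounding $|u_n|$ and $|\nabla u_n|$ by the Hardy--Littlewood maximal functions of $u$ and $\nabla u$.
\end{proof}

\section{Uniform $H^1$ bound and local energy decay}\label{s:bound}

Theorem \ref{th:bound} follows from Proposition \ref{pr:lwp} and the next estimate.

\begin{prop}\label{pr:bound}
Under the hypotheses of Theorem \ref{th:bound},
\begin{equation}\label{eq:bound}
\sup_{0\le t<T_{\max}}\|u(t)\|_{H^1}^2+\int_0^{T_{\max}}\!\!\int\ell+D\rho+D|\nabla u|^2\,dx\,dt\lesssim1.
\end{equation}
\end{prop}

\begin{proof}
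Taking $\phi=1$ in \eqref{eq:mass}, we get
\begin{equation}\label{eq:M}
M[u(t)]+2\int_0^t\!\int D\rho\,dx\,d\tau=M[u_0].
\end{equation}
Fix $T<T_{\max}$ and consider the finite quantities
$$
\mathcal H:=\sup_{[0,T]}\|\nabla u\|_2^2+\int_0^T\!\!\int D|\nabla u|^2\,dx\,dt,\qquad \mathcal L:=\int_0^T\!\!\int\ell\,dx\,dt.
$$

\emph{$\triangleright$ The energy.} We have $|\Delta a|\rho^{\sigma_2+1}\lesssim\ell$. This is immediate from Assumption \ref{as:a} if $\sigma_2=\sigma_1$. Otherwise, apply $z^{\sigma_2+1}\le z+z^{\sigma_1+1}$ to $z=\jx^{-7}\rho$. Moreover, since $V$ is bounded and $\sigma_3<\sigma_1$, we have $N\ge-C$ and $E[u]\ge\frac12\|\nabla u\|_2^2-CM[u]$. Integrating \eqref{eq:energy} and using \eqref{eq:M}, we obtain
\begin{equation}\label{eq:HL}
\mathcal H\lesssim1+\mathcal L.
\end{equation}

\emph{$\triangleright$ The Morawetz functional.} Let $z=\Vt^{1/(\sigma_3+1)}\rho$. Set $b=1$ if $\sigma_3<\sigma_2$, and $b=\sigma_1+1$ otherwise. Assumption \ref{as:control} gives $z^{\sigma_2+1}\lesssim D\rho$. We also have $\jx^{-1}z^b\lesssim\ell$, by Assumption \ref{as:V} in the first case, and in the second because $\Vt$ is bounded by Assumption \ref{as:control}. The exponent $\sigma_3+1$ lies between $b$ and $\sigma_2+1$ and differs from $b$, so Young's inequality gives, for every $\delta>0$,
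$$
\jx^{-1}\Vt\,\rho^{\sigma_3+1}=\jx^{-1}z^{\sigma_3+1}\le\delta\ell+C_\delta D\rho.
$$
Insert this in \eqref{eq:mor} with $\delta$ small, and integrate. By \eqref{eq:M} and the Cauchy--Schwarz inequality, both $\sup_{[0,T]}|I[u]|$ and $\int_0^T\!\int D|u||\nabla u|$ are $\lesssim\mathcal H^{1/2}$. Therefore
\begin{equation}\label{eq:LH}
\mathcal L\lesssim1+\mathcal H^{1/2}.
\end{equation}
Together, \eqref{eq:HL} and \eqref{eq:LH} give $\mathcal H\lesssim1+\mathcal H^{1/2}$. Hence $\mathcal H+\mathcal L\lesssim1$, uniformly in $T$.
\end{proof}

\section{Decay of the Lebesgue norms}\label{s:decay}

From now on the hypotheses of Theorem \ref{th:scat} are in force. This section proves the following.

\begin{prop}\label{pr:decay}
We have $\|u(t)\|_4\to0$ as $t\to+\infty$.
\end{prop}

Since $u$ is bounded in $L^2\cap L^6$, interpolation shows that for any $\gamma,\tilde\gamma\in(2,6)$ there is $\theta>0$ such that
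\begin{equation}\label{eq:interp}
\|u(t)\|_\gamma\lesssim\|u(t)\|_{\tilde\gamma}^\theta.
\end{equation}
We first record all that we need to know about the nonlinearity.

\begin{lem}\label{le:split}
We can write $F=P+G$, where $G\in L^2((0,\infty),W^{1,6/5})$ and
\begin{equation}\label{eq:PQ}
|P|\le Q|u|,\qquad|\nabla P|\lesssim Q(|u|+|\nabla u|),
\end{equation}
for a function $Q\ge0$ with the following property. For some $\eps\in(0,\frac16)$ and $\beta>0$,
\begin{equation}\label{eq:Q}
\|Q(t)\|_r\lesssim\|u(t)\|_4^{4\beta}\qquad\text{for }\ \tfrac1r\in\big\{\tfrac23-2\eps,\ \tfrac23,\ \tfrac23+2\eps\big\}.
\end{equation}
\end{lem}

\begin{proof}
We choose $G$ so that $P=F-G$ is a sum of terms $\psi|u|^{2\sigma}u$ with $(\psi,\sigma)$ intercritical. In case (1), which includes case (2) when $\sigma_2>\frac23$, take $G=0$. In case (2) with $\sigma_2=\frac23$, take $G=-iDu$ if $\sigma_1>\frac23$, and $G=(1-i)Du$ if $\sigma_1=\frac23$. The last choice leaves the term $(1-a)|u|^{4/3}u$ in $P$, which is intercritical because $1-a\in C_c^2$. For both nonzero choices,
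$$
|G|+|\nabla G|\lesssim|u|^{2/3}\Big(D^{1/2}|u|+D^{1/2}|\nabla u|+|\nabla a|\rho^{5/6}\Big).
$$
The first factor is in $L^\infty_tL^3$. The second is in $L^2_{t,x}$ by \eqref{eq:bound}, since $\nabla a$ has compact support and so $|\nabla a|^2\rho^{5/3}\lesssim\ell$. Thus $G\in L^2_tW^{1,6/5}$.

Let $Q$ be the sum of $(|\psi|+|\nabla\psi|)|u|^{2\sigma}$ over the terms of $P$. Then \eqref{eq:PQ} holds. For each term, H\"older's inequality gives
$$
\big\|(|\psi|+|\nabla\psi|)|u|^{2\sigma}\big\|_r\lesssim\|u\|_\gamma^{2\sigma},\qquad\frac1r=\frac1\mu+\frac{2\sigma}\gamma,
$$
with $\mu=\infty$ if $\sigma>\frac23$, and $\mu=\frac6{4-5\sigma}$ otherwise. At $r=\frac32$ we find $\gamma=3\sigma$ and $\gamma=\frac{12}5$ respectively. So $\gamma\in(2,6)$ for all $r$ near $\frac32$, and \eqref{eq:Q} follows from \eqref{eq:interp} and the boundedness of $\|u(t)\|_4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:decay}]
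\emph{$\triangleright$ Decay on average.} We claim that
\begin{equation}\label{eq:mean}
\lim_{T\to\infty}\frac1T\int_0^T\|u(t)\|_{2\sigma_1+2}^{2\sigma_1+2}\,dt=0.
\end{equation}
Let $\phi_R=\min(1,\jx/R)$. Where $\jx\le R$, we have $\rho^{\sigma_1+1}\le R\phi_R\ell$. On the complement, we use the $L^6$ bound, and then \eqref{eq:mass} with $|\nabla\phi_R|\le1/R$:
$$
\int_{\jx>R}\rho^{\sigma_1+1}\,dx\lesssim\Big(\int\phi_R\rho\,dx\Big)^{1-\frac{\sigma_1}2}\lesssim\Big(\int\phi_R|u_0|^2\,dx+\frac tR\Big)^{1-\frac{\sigma_1}2}.
$$
With $R=\lambda T$, the average in \eqref{eq:mean} is therefore at most a constant times
$$
\lambda\int_0^\infty\!\!\int\phi_{\lambda T}\,\ell\,dx\,dt+\Big(\int\phi_{\lambda T}|u_0|^2\,dx+\frac1\lambda\Big)^{1-\frac{\sigma_1}2}.
$$
For fixed $\lambda$, both integrals tend to zero as $T\to\infty$, by \eqref{eq:bound} and dominated convergence. Letting $\lambda\to\infty$ proves \eqref{eq:mean}.

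\emph{$\triangleright$ A convolution inequality.} With $\eps$ as in Lemma \ref{le:split}, let $\frac1p=\frac16+\eps$ and $\frac1q=\frac16-\eps$. Let $X=L^p+L^q$, with norm
$$
\|f\|_X=\inf\{\|f_1\|_p+\|f_2\|_q:\ f=f_1+f_2\},
$$
and put $m(t)=\|u(t)\|_X$. This function is bounded and continuous, because $H^1\subset L^p\subset X$. By \eqref{eq:disp}, for $t>0$,
\begin{equation}\label{eq:k}
\|e^{it\Delta}f\|_X\le k(t)\max(\|f\|_{p'},\|f\|_{q'}),\qquad k(t):=\min(t^{-1+3\eps},t^{-1-3\eps}).
\end{equation}
The kernel $k$ is decreasing and integrable on $(0,\infty)$. Since $3p'$ and $3q'$ lie in $[2,6]$, H\"older's inequality gives
\begin{equation}\label{eq:L4}
\|u\|_4^4\le m\max\big(\|u\|_{3p'}^3,\|u\|_{3q'}^3\big)\lesssim m.
\end{equation}
The exponents in \eqref{eq:Q} are those for which multiplication by $Q$ maps each of $L^p$, $L^q$ into each of $L^{p'}$, $L^{q'}$. Hence \eqref{eq:PQ}, \eqref{eq:Q} and \eqref{eq:L4} yield
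$$
\max(\|P\|_{p'},\|P\|_{q'})\lesssim\|u\|_4^{4\beta}\,m\lesssim m^{1+\beta}.
$$
Let $v$ solve $i\partial_tv+\Delta v=G$ with $v(0)=u_0$, so that $u(t)=v(t)-i\int_0^te^{i(t-\tau)\Delta}P(\tau)\,d\tau$. By \eqref{eq:k},
\begin{equation}\label{eq:volterra}
m(t)\le\|v(t)\|_p+h(t),\qquad h(t):=C_1\int_0^tk(t-\tau)\,m(\tau)^{1+\beta}\,d\tau,
\end{equation}
for some constant $C_1$. As noted after Proposition \ref{pr:str}, $\|v(t)\|_p\to0$.

\emph{$\triangleright$ Removing the average.} If a bounded nonnegative function tends to zero on average, so do all its positive powers. Thus $m\le\|u\|_p$, \eqref{eq:interp} and \eqref{eq:mean} give
$$
\frac1T\int_0^Th\,dt\le\frac{C_1\|k\|_{L^1}}T\int_0^Tm^{1+\beta}\,dt\longrightarrow0,
$$
and in particular $\liminf_{t\to\infty}h(t)=0$. Take any $\eta>0$ with $C_1\|k\|_{L^1}\eta^\beta\le\frac14$. Choose $t_0$ such that $h(t_0)\le\frac\eta4$ and $\|v(t)\|_p\le\frac\eta4$ for all $t\ge t_0$. Then $m(t_0)\le\frac\eta2$. Since $k$ is decreasing, the times $\tau<t_0$ contribute at most $h(t_0)$ to $h(t)$ when $t\ge t_0$. So, as long as $m\le\eta$ on $[t_0,t]$, \eqref{eq:volterra} gives
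$$
m(t)\le\frac\eta4+h(t_0)+C_1\|k\|_{L^1}\eta^{1+\beta}\le\frac{3\eta}4.
$$
By continuity, $m\le\eta$ on $[t_0,\infty)$. As $\eta$ is arbitrarily small, $m(t)\to0$, and \eqref{eq:L4} concludes the proof.
\end{proof}

\section{Scattering}

\begin{proof}[Proof of Theorem \ref{th:scat}]
By Lemma \ref{le:split} and H\"older's inequality,
\begin{equation}\label{eq:F}
\|F(t)\|_{W^{1,6/5}}\le\|G(t)\|_{W^{1,6/5}}+C\|Q(t)\|_{3/2}\|u(t)\|_{W^{1,6}}.
\end{equation}
Hence \eqref{eq:str} gives, for $0\le t_0<T<\infty$,
$$
\|u\|_{L^2((t_0,T),W^{1,6})}\le C+C\sup_{t\ge t_0}\|Q(t)\|_{3/2}\;\|u\|_{L^2((t_0,T),W^{1,6})},
$$
and the left-hand side is finite by Proposition \ref{pr:lwp}. By \eqref{eq:Q} and Proposition \ref{pr:decay}, $\|Q(t)\|_{3/2}\to0$, so the last term can be absorbed once $t_0$ is large. Letting $T\to\infty$, we get $u\in L^2((t_0,\infty),W^{1,6})$. Then $F\in L^2((t_0,\infty),W^{1,6/5})$ by \eqref{eq:F}, and \eqref{eq:dual} shows that $e^{-it\Delta}u(t)$ converges in $H^1$. Its limit is the required $u_+$.
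\end{proof}

\end{document}
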